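# Hoeffding and Bernstein inequalities for leave-one-out: Turing's formula and nearest neighbours in every metric space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a leave-one-out estimate has sub-Gaussian error whenever the single deletions from the sample have a bounded total effect on each test point. One observation may still change the prediction at every test point. It follows that Turing's formula estimates the missing mass with tail $e^{-2n\varepsilon^2/3}$ in every separable metric space. This answers a question of Maurer and provides the metric-space concentration theory asked for by Decrouez, Grabchak and Paris. A second inequality gives the error bound $O\big(k^{1/4}\sqrt{\log(2/\delta)/n}+k\log(2/\delta)/n\big)$, with absolute constants, for the deleted estimate of the $k$-nearest-neighbour rule and for the occupancy probability of order $k-1$. Its variance factor and range are optimal. We also obtain data-dependent confidence intervals, and strong relative consistency under heavy tails.

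## 1. The problem and previous results

Let $Z_1,\dots,Z_n$ be i.i.d. with law $P$ on a separable metric space, and fix a radius $\rho>0$. Let $\xi_n(z)$ be the number of sample points at distance less than $\rho$ from $z$. Let $d_i=\xi_n(Z_i)-1$ be the number of neighbours of $Z_i$. The occupancy probabilities and their Turing estimators are

$$M_{n,r}=P\{z:\xi_n(z)=r\},\qquad T_{n,r}=\frac1n\,\#\{i:d_i=r\}.$$

For the discrete metric with $\rho=1$ these are the classical quantities of Good [14], and $M_{n,0}$ is the missing mass.

Decrouez, Grabchak and Paris [8, §3.4] bounded $\mathbb E M_{n,r}$ in this generality. They asked whether the concentration theory of Ben-Hamou, Boucheron and Ohannessian [3] can be adapted to it. A main purpose of that theory is to say how close $T_{n,r}$ is to $M_{n,r}$ with high probability.

**Countable alphabets.** Exponential bounds on $T_{n,r}-M_{n,r}$ go back to McAllester and Schapire [17]. Drukh and Mansour [11] obtained the rate $r^{1/4}/\sqrt n+r/n$ up to logarithmic factors. Relative consistency under regular variation, and data-dependent intervals, are in [20, 3]. The worst-case mean squared error of $T_{n,0}$ is $(0.608\ldots+o(1))/n$ [1], which is minimax [23].

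**Metric spaces.** The classical proofs show that estimator and target each concentrate around their means. In metric spaces this is false. One observation can cover almost all the mass, and both variances can be close to $1/4$ [16].

Maurer [16], using an argument of Chatterjee, proved $\mathbb E(T_{n,0}-M_{n,0})^2\le 7/n$. He also gave exponential bounds that depend on a local packing number, and a one-sided bound for a different, biased estimator. Of Turing's formula he wrote that "no uniformly valid exponential bounds are available at this point, in fact such may not exist at all". Mean-square bounds for related and more general functionals appear in [7, 12, 22].

**Nearest neighbours.** The same gap appears in the older theory of the leave-one-out, or deleted, estimate of classification error. Its mean squared error is $O(k/n)$ for $k$-local rules (Rogers and Wagner [21]) and $O(\sqrt k/n)$ for the $k$-nearest-neighbour rule (Devroye and Wagner [10]), in every dimension.

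The known exponential bounds in $\mathbb R^d$ involve a constant $\gamma_d$ that grows exponentially with $d$. The exponent has order $n\varepsilon^3/(k\gamma_d)$ in [10]. For deviations from the mean it has order $n\varepsilon^2/(k\gamma_d)^2$; see [9, Theorem 24.4] and [5]. Bax, Weng and Tian [2] obtained a dimension-free error of order $\sqrt{(k+\log n)/n}$ for a different, specially built estimator.

The theory of uniform stability [4, 13, 18] does not help in these problems, because their uniform stability constant is $1$.

We close the gap in both settings. To our knowledge, the results below are the first exponential bounds for either estimator that do not depend on the geometry of the space.

## 2. Results

Let $\mathcal Z$ be a measurable space. A *rule* is a measurable function $\ell(z;S)\in[0,1]$ of a test point $z\in\mathcal Z$ and a finite, possibly empty, sample $S$. It is assumed symmetric in the entries of $S$.

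Let $Z_1,Z_2,\dots$ be i.i.d. with an arbitrary law $P$. Write $S_n=(Z_1,\dots,Z_n)$, and write $S^{-i}$ for $S$ with its $i$th entry deleted. Put $R(S)=\int\ell(z;S)\,P(dz)$. The target, its leave-one-out estimate and the centred error are

$$R_n=R(S_n),\qquad \hat R_n=\frac1n\sum_{i=1}^n\ell(Z_i;S_n^{-i}),\qquad U_n=\hat R_n-\frac1n\sum_{i=1}^nR(S_n^{-i}).$$

The *total deletion effect* at $z$ is

$$\Delta(z;S)=\sum_{j=1}^{|S|}\big[\ell(z;S^{-j})-\ell(z;S)\big].$$

Thus

$$\hat R_n-R_n=U_n+\frac1n\int\Delta(z;S_n)\,P(dz).\tag{1}$$

### A Hoeffding inequality

**Theorem 1.** *Suppose $-a\le\Delta(z;S)\le b$ for all $z$ and $S$, and put $\kappa=a+b$. For all $n\ge1$ and $\lambda\in\mathbb R$,*

$$\mathbb E\,e^{\lambda U_n}\le\exp\Big(\frac{(2\kappa+1)\lambda^2}{8n}\Big).$$

*Consequently, for $\varepsilon>0$, each of the events $\{\hat R_n-R_n>\varepsilon+b/n\}$ and $\{R_n-\hat R_n>\varepsilon+a/n\}$ has probability at most $\exp\big(-2n\varepsilon^2/(2\kappa+1)\big)$.*

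For $\kappa=0$ this is exactly Hoeffding's inequality. Here are three applications.

**Turing's formula.** Take $\ell(z;S)=\mathbf 1\{\xi=r\}$, where $\xi$ counts the points of $S$ at distance less than $\rho$ from $z$. Then $R_n=M_{n,r}$, $\hat R_n=T_{n,r}$, and

$$\Delta=(r+1)\mathbf 1\{\xi=r+1\}-r\,\mathbf 1\{\xi=r\}.\tag{2}$$

For $r=0$ we have $a=0$ and $b=1$. So for every separable metric space, every radius and every $P$,

$$\mathbb P(M_{n,0}>T_{n,0}+\varepsilon)\le e^{-2n\varepsilon^2/3},\qquad \mathbb P\big(T_{n,0}>M_{n,0}+\varepsilon+\tfrac1n\big)\le e^{-2n\varepsilon^2/3}.$$

This answers Maurer's question. The variance proxy is $0.75/n$. By [1], the constant $0.75$ cannot be lowered below $0.608$, even on countable alphabets.

**Local rules.** Call a rule *$k$-local* if each $z$ has a linear order $\prec_z$ on $\mathcal Z$ such that $\ell(z;S)$ depends on $S$ only through its first $\min(k,|S|)$ points in that order, counted with multiplicity. At most $k$ deletions change $\ell(z;S)$, so $|\Delta|\le k$. Hence

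$$\mathbb P\big(|\hat R_n-R_n|>\varepsilon+k/n\big)\le2e^{-2n\varepsilon^2/(4k+1)}.$$

This is an exponential form of the Rogers–Wagner inequality.

The error indicator of the $k$-nearest-neighbour ($k$-NN) classifier is $k$-local in any metric space. To break distance ties, we attach an independent uniform mark to each observation. We order points by distance, then mark, then label, and resolve remaining ties arbitrarily. Sorting the sample by its marks shows that breaking ties by index gives the same law for $(\hat R_n,R_n)$.

**Cross-validation in regression.** Let responses lie in $[0,1]$ and use squared loss. Let $m(x;S)$ be a $k$-NN average, or a Nadaraya–Watson average with any nonnegative kernel. Set $m=1/2$ when the average is undefined.

Deleting a point changes $m$ by at most that point's normalized weight, so $|\Delta|\le2$. For any $H$ such rules, with probability at least $1-\delta$, all $H$ leave-one-out scores are therefore within $3\sqrt{\log(2H/\delta)/(2n)}+2/n$ of the true risks. The rules may use different metrics, bandwidths and values of $k$.

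### A sharp Bernstein inequality

Call a $k$-local rule a *counting rule of order $k$* if

$$\ell(z;S)=\mathbf 1\{N(z;S)\in J_z\}.$$

Here $J_z$ is an interval, and $N(z;S)$ is the number of the first $\min(k,|S|)$ points of $S$ that lie in a given set $C_z$. Our two main examples are of this form.

- For the binary $k$-NN classifier, $C_z$ consists of the points whose label differs from that of $z$. Tied votes go to a fixed label.
- For Turing's formula of order $r$, take $k=r+1$ and $J_z=\{r\}$. Let $C_z$ be the ball around $z$, and let $\prec_z$ list that ball first.

**Theorem 2.** *For every counting rule of order $k$ and every $n\ge1$,*

$$\mathbb E\,e^{\lambda nU_n}\le\exp\big(7\sqrt k\,n\lambda^2\big)\qquad\text{for }|\lambda|\le\frac1{64k}.$$

*Consequently, for $\delta\in(0,1)$, with probability at least $1-\delta$,*

$$|\hat R_n-R_n|\le6\,k^{1/4}\sqrt{\frac{\log(2/\delta)}n}+66\,\frac{k\log(2/\delta)}n.$$

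For Turing's formula, this gives the Drukh–Mansour rate with no logarithm of $n$ or $r$, in every metric space. For nearest neighbours, it turns the Devroye–Wagner variance bound into an exponential inequality with the same variance factor.

### A data-dependent bound

In the setting of Section 1, put

$$V_{n,r}=2\sum_{i=1}^n\frac{\mathbf 1\{d_i\ge r\}}{d_i+1}.$$

On a countable alphabet this is twice the number of letters seen more than $r$ times. Let $p(z)$ be the $P$-mass of the open ball of radius $\rho$ around $z$, and let $F(\varepsilon)=P\{z:p(z)\le\varepsilon\}$.

**Theorem 3.** *(a) Let $\delta\in(0,1)$ and $L=\log(2/\delta)+2\log\log_2(V_{n,r}+4)$. With probability at least $1-\delta$,*

$$|T_{n,r}-M_{n,r}|\le\frac{3(r+1)}n\Big(\sqrt{V_{n,r}L}+L\Big).$$

*(b) Suppose $F(\varepsilon)=\varepsilon^{1-\alpha+o(1)}$ as $\varepsilon\downarrow0$, where $\alpha\in(0,1)$. Then almost surely, for every fixed $r\ge0$ and $\eta>0$,*

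$$T_{n,r}-M_{n,r}=O(n^{\alpha/2-1+\eta}),\qquad \frac{T_{n,0}}{M_{n,0}}=1+O(n^{-\alpha/2+\eta}).$$

For $\alpha\in(0,1)$, the hypothesis of (b) follows by Karamata's theorem from the regular variation assumed in [8, Theorem 3.2]. Section 6 gives an example with $F(\varepsilon)\sim c\,\varepsilon^{1-\alpha}$ in which $n^{1-\alpha}M_{n,0}$ has a nondegenerate limit law. So Turing's formula is relatively consistent even when the missing mass does not concentrate.

### Optimality

**Theorem 4.** *Suppose a rule satisfies $\mathbb E e^{\lambda nU_n}\le e^{vn\lambda^2}$ for all $n$, all $P$ and all $0\le\lambda\le\lambda_0$, where $\lambda_0>0$. The following hold with an absolute constant $c>0$.*

*(a) If the rule is Turing's formula on a countably infinite alphabet with $k=r+1$, or the binary $k$-NN rule on $\mathbb R$ with $k$ odd, then $v\ge c\sqrt k$. If also $v\le A\sqrt k$, then $\lambda_0\le C_A/k$ for all $k\ge k_A$, where $C_A$ and $k_A$ depend only on $A$.*

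*(b) For every $k$ there is a $k$-local rule for which $v\ge ck$.*

Up to constants, then, both the variance factor and the range in Theorem 2 are optimal, and so is the dependence on $\kappa$ in Theorem 1. We do not exclude a logarithmic improvement of Bennett type in Theorem 2 for deviations much larger than $k^{-1/2}$.

## 3. Proof of Theorem 1

Hoeffding [15] wrote a U-statistic as an average, over permutations, of sums of independent variables. We write the leave-one-out error as such an average of martingales.

Let $\operatorname{Sym}$ denote averaging over all permutations of $Z_1,\dots,Z_n$. By Jensen's inequality and exchangeability, every bounded function $Y$ of the sample satisfies

$$\mathbb E\,e^{\operatorname{Sym}Y}\le\mathbb E\,e^{Y}.\tag{3}$$

Centre $\ell$ and $\Delta$ in the test point:

$$g(z;S)=\ell(z;S)-R(S),\qquad D(z;S)=\Delta(z;S)-\int\Delta(w;S)\,P(dw).$$

Then $D(z;S)=\sum_j[g(z;S^{-j})-g(z;S)]$ and $U_n=\operatorname{Sym}g(Z_n;S_{n-1})$.

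**Lemma 5.** *For $n\ge2$ and every real $\theta$,*

$$U_n=\operatorname{Sym}\Big[\theta U_{n-1}+(1-\theta)\,g(Z_n;S_{n-1})-\frac\theta{n-1}D(Z_n;S_{n-1})\Big].\tag{4}$$

*Proof.* Fix $j\le n-1$. Both $\operatorname{Sym}g(Z_n;S_{n-1}^{-j})$ and $\operatorname{Sym}U_{n-1}$ equal the average, over ordered pairs $i\ne i'$, of $g(Z_i;\cdot)$ evaluated on the sample with entries $i$ and $i'$ deleted. Summing over $j$ gives

$$\operatorname{Sym}D(Z_n;S_{n-1})=(n-1)(\operatorname{Sym}U_{n-1}-U_n).$$

Substituting this into the right side of (4) leaves $U_n$. ∎

*Proof of Theorem 1.* Put $c=2\kappa+1$. We prove $\mathbb Ee^{\lambda U_n}\le e^{c\lambda^2/(8n)}$ for all $\lambda$, by induction on $n$. We use Hoeffding's lemma: a centred variable $Y$ with values in an interval of length $q$ satisfies $\mathbb Ee^{\lambda Y}\le e^{\lambda^2q^2/8}$.

Suppose $n\le c$, which includes $n=1$. By (3) and Hoeffding's lemma, applied conditionally on $S_{n-1}$,

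$$\mathbb Ee^{\lambda U_n}\le\mathbb Ee^{\lambda g(Z_n;S_{n-1})}\le e^{\lambda^2/8}\le e^{c\lambda^2/(8n)}.$$

Suppose $n>c$, and take $\theta=(n-1-\kappa)/n\in[0,1]$ in (4). Given $S_{n-1}$, the sum of the last two terms in the bracket is centred. It lies in an interval of length

$$q=1-\theta+\frac{\theta\kappa}{n-1}\ge0 .$$

By (3), Hoeffding's lemma and the induction hypothesis,

$$\mathbb Ee^{\lambda U_n}\le\exp\Big[\frac{\lambda^2}8\Big(\frac{c\,\theta^2}{n-1}+q^2\Big)\Big].$$

Our choice of $\theta$ gives

$$1-q=\frac{n\theta^2}{n-1}=\frac{(n-1-\kappa)^2}{n(n-1)}\ge\frac{n-1-2\kappa}n=1-\frac cn .$$

Hence $q\le c/n$, and

$$\frac{c\,\theta^2}{n-1}+q^2=(1-q)\frac cn+q^2\le\frac cn.$$

This completes the induction. The tail bounds follow from Chernoff's bound and (1). ∎

Iterating (4) with $\theta=(n-1)/n$ gives an identity that we will need in Section 6. It holds for every rule:

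$$nU_n=\operatorname{Sym}\sum_{m=1}^n(g-D)(Z_m;S_{m-1}).\tag{5}$$

## 4. An inequality on the discrete cube

The variance factor $\sqrt k$ needs a different argument. In this section $x$ is uniform on $\{-1,1\}^n$.

For a real function $f$ on the cube, put

$$\partial_jf=\tfrac12\big(f|_{x_j=1}-f|_{x_j=-1}\big),\qquad I(f)=\sum_j\mathbb E|\partial_jf|.$$

Let $Q(f)$ be the least expected number of coordinates queried by a deterministic decision tree that computes $f$. A *restriction* of $f$ is obtained by fixing some coordinates, possibly none. Say that $f$ has *type $(K,\beta)$* if every restriction $f'$ of $f$ satisfies $Q(f')\le K$ and $I(f')\le\beta$.

**Proposition 6.** *Let $K\ge1$. Let $f_1,\dots,f_n:\{-1,1\}^n\to[-1,1]$ have type $(K,\beta)$, and suppose $f_i$ does not depend on $x_i$. Then*

$$\mathbb E\prod_{i=1}^n\big(1+t\,x_if_i(x)\big)\le(1+2\beta t^2)^n\qquad\text{for }|t|\le\frac1{16K}.$$

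No bound is assumed on the number of functions that a single coordinate affects.

*Proof.* Changing the signs of all $f_i$ if necessary, assume $t\ge0$. Write $W$ for the product and put $\gamma=1+2\beta t^2$.

We eliminate one coordinate at a time. Each elimination may leave an extra factor behind, so we prove a stronger statement that allows for a list of such factors.

Call a function *admissible* if it takes values in $[0,1]$ and has type $(K,\beta/2)$. For a list $\mathbf u=(u_1,\dots,u_s)$ of admissible functions, let $G=u_1\cdots u_s$ and define

$$\Psi(\mathbf u)=\mathbb EG+t\,I(G)+2\beta t^2\,2^s\big(Q(u_s)+K\big)\qquad(s\ge1).$$

For the empty list, put $G=1$ and $\Psi=1$. We claim that for every family $(f_i)$ as in the proposition and every list,

$$\mathbb E[GW]\le\gamma^n\,\Psi(\mathbf u).\tag{6}$$

The proposition is the case of the empty list. We use induction on $n$ and, for fixed $n$, on $s$. For $n=0$ we have $W=1$, and (6) is clear.

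*The elimination step.* Let $n\ge1$ and fix any coordinate $j$. A subscript $\sigma\in\{-1,1\}$ on $G$ or $\mathbf u$ denotes restriction to $x_j=\sigma$, and $\operatorname{avg}$ denotes the average over $\sigma$. Put

$$W_\sigma=\prod_{i\ne j}\big(1+t\,x_i\,f_i|_{x_j=\sigma}\big),\qquad v_\sigma=\frac{1+\sigma f_j}2 .$$

The function $v_\sigma$ is admissible on the remaining cube, and $1+t\sigma f_j=(1-t)+2tv_\sigma$. The induction hypothesis in dimension $n-1$ gives

$$\begin{aligned}\mathbb E[GW]&=\operatorname{avg}\big\{(1-t)\,\mathbb E[G_\sigma W_\sigma]+2t\,\mathbb E[G_\sigma v_\sigma W_\sigma]\big\}\\&\le\gamma^{n-1}\operatorname{avg}\big\{(1-t)\Psi(\mathbf u_\sigma)+2t\,\Psi(\mathbf u_\sigma,v_\sigma)\big\}.\end{aligned}$$

For $[0,1]$-valued functions, $I(uv)\le I(u)+I(v)$. Using $s+1\le2^s$ and $16tK\le1$, we get

$$\Psi(\mathbf u_\sigma,v_\sigma)\le\mathbb E[G_\sigma v_\sigma]+\tfrac12t\beta(s+1)+8\beta t^2K\,2^s\le\mathbb E[G_\sigma v_\sigma]+t\beta\,2^s .$$

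Since $f_j$ does not depend on $x_j$,

$$\operatorname{avg}\big\{(1-t)\mathbb EG_\sigma+2t\,\mathbb E[G_\sigma v_\sigma]\big\}=\mathbb EG+t\,\mathbb E[f_j\,\partial_jG]\le\mathbb EG+t\,\mathbb E|\partial_jG|.$$

Combining the last three displays, and using $\Psi(\mathbf u_\sigma)\ge\mathbb EG_\sigma$, we obtain

$$\gamma^{1-n}\,\mathbb E[GW]\le\mathbb EG+t\,\mathbb E|\partial_jG|+\operatorname{avg}\big\{\Psi(\mathbf u_\sigma)-\mathbb EG_\sigma\big\}+2\beta t^2\,2^s.\tag{7}$$

*Case 1: $s=0$.* The right side of (7) equals $1+2\beta t^2=\gamma$. This proves (6).

*Case 2: $s\ge1$ and $u_s$ is not constant.* Let $j$ be the first coordinate queried by an optimal tree for $u_s$. Then

$$\operatorname{avg}Q(u_s|_{x_j=\sigma})\le Q(u_s)-1,\qquad \mathbb E|\partial_jG|+\operatorname{avg}I(G_\sigma)=I(G).$$

The decrease of $Q$ by one cancels the last term of (7). So the right side of (7) is at most $\Psi(\mathbf u)$, and (6) follows because $\gamma\ge1$.

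*Case 3: $s\ge1$ and $u_s$ equals a constant $c\in[0,1]$.* Let $\mathbf u'=(u_1,\dots,u_{s-1})$. By induction on $s$, $\mathbb E[GW]\le\gamma^nc\,\Psi(\mathbf u')$. It remains to check that $c\,\Psi(\mathbf u')\le\Psi(\mathbf u)$.

For $s=1$, the left side is $c=\mathbb EG$. For $s\ge2$, the first two terms on the two sides agree. The third terms compare correctly because $2^{s-1}(Q(u_{s-1})+K)\le2^sK$. ∎

## 5. Proof of Theorem 2

**Reduction to the cube.** We use the classical ghost sample. Let $Z_i^{+},Z_i^{-}$, for $1\le i\le n$, be i.i.d. with law $P$. Let $x$ be uniform on the cube and independent of them. Put $S_x=(Z_i^{x_i})_{i\le n}$ and

$$f_i(x)=\ell(Z_i^+;S_x^{-i})-\ell(Z_i^-;S_x^{-i}).$$

Then $|f_i|\le1$, the function $f_i$ does not depend on $x_i$, and

$$x_if_i(x)=\ell(Z_i^{x_i};S_x^{-i})-\ell(Z_i^{-x_i};S_x^{-i}).$$

The samples $S_x$ and $S_{-x}$ are independent, each with law $P^{\otimes n}$. So $\mathbb E[\sum_ix_if_i\mid S_x]$ equals $nU_n$ computed from $S_x$. Jensen's inequality gives

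$$\mathbb Ee^{\lambda nU_n}\le\mathbb E\exp\Big(\lambda\sum_ix_if_i(x)\Big).\tag{8}$$

Now fix the $2n$ points. We show that each $f_i$ has type $(4k,\,2\sqrt{2k})$. Fix a test point $z$ and a restriction of the cube, and consider $N(x)=N(z;S_x^{-i})$.

**Queries.** Scan the candidates $Z_j^\sigma$, $j\ne i$, in the order $\prec_z$. On reaching $Z_j^\sigma$, query $x_j$ unless its value is already known. The candidate belongs to the sample exactly when $x_j=\sigma$. Stop when $k$ sample points have been found or the list ends.

This tree computes $N$. Given the past, each query finds the current candidate in the sample with probability $1/2$, and at most $k$ queries do so. The expected number of queries is therefore at most $2k$.

**Monotonicity.** The function $N$ is monotone in each coordinate, in a direction that does not depend on the other coordinates. To see this, add a point $y$ to a sample $S'$.

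If $|S'|<k$, the count increases by $\mathbf 1_{C_z}(y)$. Otherwise let $w$ be the $k$th point of $S'$. The count then changes by

$$\big(\mathbf 1_{C_z}(y)-\mathbf 1_{C_z}(w)\big)\,\mathbf 1\{y\prec_zw\}.$$

Compare the two candidates $Z_j^+$ and $Z_j^-$ for $y$. Whatever $S'$ is, a maximal count is given by the candidate in $C_z$ if exactly one lies in $C_z$, by the earlier candidate if both do, and by the later candidate if neither does.

**Influence.** We use the argument of O'Donnell and Servedio [19]. Let $h=\mathbf 1\{N\ge m\}$ for some threshold $m$. For each free coordinate $j$, let $\tau_j\in\{-1,1\}$ be the direction in which $h$ increases. Given the answers to the queries, $h$ is determined and the unqueried coordinates are uniform. Hence

$$I(h)=\sum_j\tau_j\,\mathbb E[x_jh]=\mathbb E\Big[\big(h-\tfrac12\big)\sum_{j\text{ queried}}\tau_jx_j\Big].$$

The inner sum is a stopped martingale with increments $\pm1$. Its second moment is the expected number of queries. By Cauchy–Schwarz, $I(h)\le\frac12\sqrt{2k}$.

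**Conclusion.** The function $f_i$ is computed by running two such trees. It is also a signed sum of at most four such threshold functions. So it has type $(4k,2\sqrt{2k})$.

We use the elementary inequality

$$e^{y-y^2}\le1+y\qquad(|y|\le\tfrac12).\tag{9}$$

By (8), (9) and Proposition 6, for $|\lambda|\le1/(64k)$,

$$\mathbb Ee^{\lambda nU_n}\le e^{n\lambda^2}\big(1+4\sqrt{2k}\,\lambda^2\big)^n\le e^{7\sqrt k\,n\lambda^2}.$$

Put $L=\log(2/\delta)$. Apply Chernoff's bound to $\pm U_n$ with $\lambda=\min\{(L/(7\sqrt k\,n))^{1/2},\,1/(64k)\}$. With probability at least $1-\delta$,

$$|U_n|\le2\sqrt{7\sqrt k\,L/n}+64kL/n .$$

By (1), passing to $\hat R_n-R_n$ adds at most $k/n\le2kL/n$. ∎

## 6. Proof of Theorem 3

**Part (a).** Put

$$\zeta_m=\mathbf 1\{\xi_{m-1}(Z_m)=r\}-\mathbf 1\{\xi_{m-1}(Z_m)=r+1\}.$$

By (2), $(\ell-\Delta)(Z_m;S_{m-1})=(r+1)\zeta_m$. So (5) reads

$$Y:=\frac{nU_n}{r+1}=\operatorname{Sym}\sum_{m=1}^n\big(\zeta_m-\mathbb E[\zeta_m\mid S_{m-1}]\big).$$

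In a uniformly random ordering of the sample, the number of neighbours of $Z_i$ that precede it is uniform on $\{0,\dots,d_i\}$. This is the observation behind the Caro–Wei bound in graph theory. It gives

$$\operatorname{Sym}\sum_m\zeta_m^2=\sum_i\frac{\mathbf 1\{d_i\ge r\}+\mathbf 1\{d_i\ge r+1\}}{d_i+1}\le V_{n,r}=:V .$$

We now use (9) as in [6]. For $|\lambda|\le1/2$,

$$\mathbb E\big[e^{\lambda\zeta_m-\lambda^2\zeta_m^2}\mid S_{m-1}\big]\le1+\lambda\,\mathbb E[\zeta_m\mid S_{m-1}]\le e^{\lambda\mathbb E[\zeta_m\mid S_{m-1}]}.$$

Iterating this bound and applying (3) gives $\mathbb E\,e^{\lambda Y-\lambda^2V}\le1$.

Apply Markov's inequality at $\lambda=\pm2^{-j}$, each with failure probability $\delta/(2j(j+1))$. With probability at least $1-\delta$,

$$|Y|\le2^{-j}V+2^j\log\frac{2j(j+1)}\delta\qquad\text{for all }j\ge1 .$$

Let $j$ be the least positive integer with $4^j\ge V/L$. Since $L\ge1$ and $4\sqrt V\le V+4$, we have $j+1\le\log_2(V+4)$. Hence $|Y|\le2^{-j}V+2^jL$.

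If $j=1$, then $V\le4L$, and this bound is at most $\sqrt{VL}+2L$. If $j\ge2$, then $\sqrt{V/L}\le2^j<2\sqrt{V/L}$, and it is at most $3\sqrt{VL}$.

Finally, (1) and (2) give $|T_{n,r}-M_{n,r}|\le(r+1)(|Y|+1)/n$. Since $L\ge1$, this proves (a).

**Part (b).** Fix $0<\eta<1-\alpha$. Let $m$ run over the powers of two, and consider $m\le n\le2m$. Then

$$V_{n,r}\le V_m^*:=2\sum_{i\le2m}\frac1{1+\#\{j\le m:\ j\ne i,\ d(Z_i,Z_j)<\rho\}} .$$

We have $\mathbb E[1/(1+\mathrm{Bin}(m-1,p))]\le\min\{1,1/(mp)\}$. Also $F(\varepsilon)\le C\varepsilon^{1-\alpha-\eta}$ for all $\varepsilon>0$, with a constant $C$. Therefore

$$\mathbb EV_m^*\le4m\,\mathbb E\min\Big\{1,\frac1{m\,p(Z_1)}\Big\}=4m\int_0^1F\Big(\frac1{mu}\Big)\,du=O(m^{\alpha+\eta}).$$

By Markov's inequality and Borel–Cantelli, $V_{n,r}=O(n^{\alpha+2\eta})$ almost surely. Part (a) with $\delta=n^{-2}$, and Borel–Cantelli again, now give

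$$T_{n,r}-M_{n,r}=O(n^{\alpha/2-1+\eta}\log n)\quad\text{almost surely.}$$

To bound $M_{n,0}$ from below, put $\varepsilon=m^{-1-\eta}$. Consider the part of $\{p\le\varepsilon\}$ covered by the balls around $Z_1,\dots,Z_{2m}$. Its expected mass is at most $2m\varepsilon F(\varepsilon)$. Markov's inequality gives

$$\mathbb P\big(M_{2m,0}<F(\varepsilon)/2\big)\le4m^{-\eta},$$

which is summable over powers of two. Since $(1+\eta)(1-\alpha)<1-\alpha+\eta$, almost surely

$$M_{n,0}\ge M_{2m,0}\ge\tfrac12F(m^{-1-\eta})\ge n^{\alpha-1-\eta}$$

for all large $n$. Dividing the two estimates, and letting $\eta\downarrow0$ along a sequence, proves (b). ∎

**An example without concentration.** The following is a multiscale version of the example in [16]. Take *hubs* $h_1,h_2,\dots$ with $P(h_j)=1/(2j(j+1))$. For each $j\ge1$, take finitely many *leaves of level $j$*, each of mass at most $2^{-j}$, with total mass $(j^{\alpha-1}-(j+1)^{\alpha-1})/2$.

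Put distance $1/2$ between any two hubs, and between $h_i$ and every leaf of level at most $i$. Let all other distances between distinct points equal $1$, and take $\rho=1$. Hubs have $p\ge1/2$, and leaves of level $j$ have $p\sim1/(2j)$. Thus $F(\varepsilon)\sim(2\varepsilon)^{1-\alpha}/2$.

Once a hub has been sampled, let $H_n$ be the largest index of a sampled hub. The uncovered points are the unsampled leaves of level above $H_n$, so

$$\big|M_{n,0}-\tfrac12(H_n+1)^{\alpha-1}\big|\le n2^{-H_n}.$$

Since $\mathbb P(H_n\le yn)\to e^{-1/(2y)}$ for $y>0$, the variable $n^{1-\alpha}M_{n,0}$ has a nondegenerate limit law. Theorem 3 nevertheless gives $T_{n,0}/M_{n,0}\to1$ almost surely.

## 7. Proof of Theorem 4

Let $\psi_q(u)=\log(1-q+qe^u)-qu$ be the cumulant generating function of a centred Bernoulli($q$) variable. It is nonnegative and nondecreasing on $[0,\infty)$.

In each of three examples we fix an integer $s$, take $n=sN$, and choose a law depending on $N$. We show that for $\lambda\ge0$,

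$$\Lambda(\lambda):=\liminf_{N\to\infty}\frac1n\log\mathbb E\,e^{\lambda n(\hat R_n-R_n)}\ge\frac{\psi_q(\lambda s/2)}{2s}.\tag{10}$$

By (1), $n(\hat R_n-R_n)$ and $nU_n$ differ by at most $k$. The hypothesis of the theorem therefore gives $\Lambda(\lambda)\le v\lambda^2$ on $[0,\lambda_0]$.

**Nearest neighbours.** Let $k$ be odd, $s=k+1$ and $q=2^{-s}\binom s{s/2}$. Let the feature be uniform on $N$ points, and let the label be an independent fair sign. Then $R_n=1/2$.

For each feature value observed at least $s$ times, call its first $s$ observations in the tie-breaking order a *core*. A binomial law with integer mean $s$ has median $s$. So the expected number of cores is at least $N/2$.

The $k$ neighbours of a core point are the other points of its core. If the labels in a core are balanced, all $s$ of its points are misclassified. Let $B$ be the indicator of this event. Given the features and marks, these indicators are independent Bernoulli($q$) variables, and each term of

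$$n(\hat R_n-R_n)=\sum_i\big[\ell(Z_i;S_n^{-i})-\tfrac12\big]$$

has mean zero.

Condition further on all the indicators $B$. A point outside the cores still contributes mean zero, because its label is still fair and independent of everything else. A core contributes $s/2$ when $B=1$ and has overall mean zero, so its conditional mean is $\frac s2(B-q)/(1-q)$.

Apply Jensen's inequality under this conditioning, and then again to the number of cores. This gives

$$\mathbb Ee^{\lambda n(\hat R_n-R_n)}\ge\exp\big(\tfrac N2\,\psi_q(\lambda s/2)\big),$$

which implies (10).

**A parity rule.** Use the same law, with any $k$ and $s=k+1$. Predict the product of the $k$ nearest labels. Let $B$ indicate that the product of the labels in a core is $-1$. That core contributes exactly $s(B-\frac12)$. The same argument gives (10) with $q=1/2$.

**Turing's formula.** Let $s=r+1$, and let $P$ be uniform on $N$ letters. Let $\pi$ be the Poisson($s$) law, and put $q=\pi(s)=\pi(s-1)$. The letter counts $Y_1,\dots,Y_N$ have law $\pi^{\otimes N}$ conditioned on $\sum_aY_a=n$. Moreover,

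$$n(T_{n,r}-M_{n,r})=s\sum_a\varphi(Y_a),\qquad\varphi(y)=\mathbf 1\{y=s\}-\mathbf 1\{y=s-1\}.$$

For $w\in[q,1)$, put $\theta=(w-q)/(1-q)$ and $\mu=(1-\theta)\pi+\theta\delta_s$. The law $\mu$ has mean $s$, and $\int\varphi\,d\mu=\theta\ge w-q$. Its density with respect to $\pi$ equals $w/q$ at $s$ and $(1-w)/(1-q)$ elsewhere. Its relative entropy is therefore the Bernoulli relative entropy $\mathrm{kl}(w,q)$.

A change of measure gives

$$\mathbb Ee^{\lambda n(T_{n,r}-M_{n,r})}\ge\mathbb E_{\mu^{\otimes N}}\Big[\exp\Big(\sum_a\big(\lambda s\varphi-\log\tfrac{d\mu}{d\pi}\big)(Y_a)\Big)\,\mathbf 1\Big\{\sum_aY_a=n\Big\}\Big].$$

By the local central limit theorem, the event in the indicator has probability of order $N^{-1/2}$. The summands in the exponent are bounded. So for each $\eta>0$, their average is within $\eta$ of its mean outside an event of exponentially small probability. Hence

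$$s\Lambda(\lambda)\ge\sup_{q\le w<1}\big\{\lambda s(w-q)-\mathrm{kl}(w,q)\big\}=\psi_q(\lambda s),$$

which implies (10).

**Conclusion.** Letting $\lambda\downarrow0$ in (10) gives $v\ge sq(1-q)/16$. For the parity rule, this proves (b). In the other two examples, $q\le1/2$ and $q\asymp s^{-1/2}$ by Stirling's formula. Hence $v\ge c\sqrt k$.

Suppose also that $v\le A\sqrt k$. With $u=\lambda s/2$, inequality (10) gives

$$\frac{\psi_q(u)}q\le\frac{8vu^2}{sq}\le CAu^2\qquad\text{for }0\le u\le\lambda_0s/2,$$

where $C$ is an absolute constant. Choose $u_A>0$ with $e^{u_A}-1-u_A>CAu_A^2$. As $k\to\infty$ we have $q\to0$, so $\psi_q(u_A)/q\to e^{u_A}-1-u_A$. For large $k$, the displayed inequality thus fails at $u=u_A$. Therefore $\lambda_0<2u_A/s\le2u_A/k$. ∎
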